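\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\CC}{\mathcal C}

\title{Shadows and convexity of surfaces: the optimal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Shadow, Gauss map, convex surface, H\"older regularity, convex integration}

\begin{document}

\begin{abstract}
We find the exact H\"older regularity required in Ghomi's solution of Wente's shadow problem. A closed immersed surface with simply connected shadows is convex if it is of class $C^{1,1/3}$, and need not be convex if it is only of class $C^{1,\alpha}$ for all $\alpha<1/3$.
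\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a closed connected oriented smooth manifold of dimension $n\geq2$, and $f\colon M\to\R^{n+1}$ is a $C^1$ immersion with Gauss map $\nu\colon M\to\Sp^n$. The \emph{shadow} in the direction $u\in\Sp^n$ is
\[
S_u:=\{p\in M:\la\nu(p),u\ra>0\}.
\]
We call $f$ a \emph{convex embedding} when it is a homeomorphism onto the boundary of a convex body. Wente asked whether a surface with connected shadows has to be convex. For $n=2$ and $f$ of class $C^3$, Ghomi \cite{G02} proved that convexity is equivalent to simple connectedness of all shadows. Connectedness suffices for the sphere, but for no other genus \cite{G02,G07}. Recently he showed that a smooth immersion, in any dimension, is a convex embedding exactly when its shadows are contractible \cite{G26}.

Both convexity proofs apply Sard's theorem to $\nu$ and then invoke the Chern--Lashof theorem \cite{CL}, so they need a differentiable Gauss map. Shadows, however, are defined as soon as $f$ is $C^1$. We determine how much regularity is really required.

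\begin{theorem}\label{thm:1}
Let $n=2$ and let $f$ be of class $C^{1,1/3}$. Then $f$ is a convex embedding if and only if all of its shadows are simply connected.
\end{theorem}

The exponent cannot be lowered. In particular, the theorems of \cite{G02,G26} are false for $C^1$ embeddings:

\begin{theorem}\label{thm:2}
For every $n\geq2$ there is a nonconvex embedding $f\colon\Sp^n\to\R^{n+1}$, of class $C^{1,\alpha}$ for all $\alpha<1/3$, whose shadows are all contractible.
\end{theorem}

Wente's original question for the sphere has the same threshold:

\begin{theorem}\label{thm:3}
A $C^{1,1/3}$ immersion of $\Sp^2$ in $\R^3$ with connected shadows is a convex embedding.
\end{theorem}

Thus the two convexity theorems of \cite{G02} hold in the class $C^{1,\alpha}$ \emph{if and only if} $\alpha\geq1/3$. In higher dimensions we obtain the following extension of \cite{G26}, where acyclicity refers to homology over any one fixed field.

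\begin{theorem}\label{thm:4}
Let $f$ be of class $C^{1,\alpha}$ with $\alpha>(n-1)/(n+1)$. Then $f$ is a convex embedding if and only if all of its shadows are acyclic.
\end{theorem}

For $n\geq3$ we do not settle the range $1/3\leq\alpha\leq(n-1)/(n+1)$.

\begin{note}
Acyclic shadows force the fibers of $\nu$ to be connected. The difficulty in low regularity is that a $C^1$ function need not be constant on a connected set of critical points, as Whitney \cite{Wh} discovered. Relatedly, the tangent planes of a $C^1$ surface may fill an open set of planes, as shown by Buczolich \cite{Bu}. For $\alpha>1/3$ a covering estimate excludes this. At $\alpha=1/3$ that estimate gives only a finite bound, and we use a blow-up argument.
\end{note}

\begin{note}
Theorem \ref{thm:2} is proved by an iteration in the tradition of Nash \cite{Na}. Each step borrows two devices: reparametrizing a loop to prescribe its mean, from Gromov's convex integration \cite{Gr}, and lengthening paths by wiggling, as in holonomic approximation \cite{EM}. Rigidity and flexibility in $C^{1,\alpha}$ have been studied for isometric embeddings and the Monge--Amp\`ere equation in \cite{CDS,LP,Pa}. There the constraint is a differential equation or inequality, whereas ours is topological.
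\end{note}

\section{Fibers of the Gauss map}

A space is \emph{acyclic} if its reduced singular homology vanishes in all degrees, including $-1$. In particular it is nonempty. We begin with a Mayer--Vietoris argument of the kind used for Helly-type theorems. It replaces the lifting lemma of \cite{G26}.

\begin{lemma}\label{lem:helly}
Let $\phi\colon M\to\R^{n+1}$ be continuous, and suppose that $X_u:=\{\la\phi,u\ra>0\}$ is acyclic for every $u\neq0$. Then $X_A:=\bigcap_{u\in A}X_u$ is acyclic for every nonempty compact convex set $A\subset\R^{n+1}-\{0\}$.
\end{lemma}

\begin{proof}
Each $X_A$ is open, since $A$ is compact. We use induction on $\dim A$, the case of a point being the hypothesis. A hyperplane which meets $A$ without containing it cuts $A$ into closed convex pieces $A^\pm$, whose intersection $A^0$ has smaller dimension. We have
\[
X_{A^+}\cap X_{A^-}=X_A,\qquad X_{A^+}\cup X_{A^-}=X_{A^0}.
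\]
The second identity holds because a closed half-space which meets both $A^+$ and $A^-$ also meets $A^0$. Since $X_{A^0}$ is acyclic, the inclusions induce an isomorphism
\[
\widetilde H_*(X_A)\cong\widetilde H_*(X_{A^+})\oplus\widetilde H_*(X_{A^-}).
\]
So a nonzero class of $X_A$ would survive in one of the sets $X_{A^\pm}$. Cutting repeatedly, we would find sets $A_1\supset A_2\supset\cdots$, shrinking to a point $u$, such that the class survives in every $X_{A_k}$. But these open sets increase to $X_u$, which is acyclic.
\end{proof}

\begin{corollary}\label{cor:fibers}
If all shadows are acyclic, then each fiber $\nu^{-1}(u)$ is nonempty, is connected, and has arbitrarily small acyclic open neighborhoods.
\end{corollary}

\begin{proof}
Take $\phi=\nu$ and $A=\{u+v:v\perp u,\ |v|\leq\cot\eta\}$. Then $X_A$ is the preimage of the open spherical ball of radius $\eta$ about $u$. As $\eta\to0$, the closures of these sets are nested continua with intersection $\nu^{-1}(u)$.
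\end{proof}

\section{Tangent planes and critical values of height functions}

The height function $h_u:=\la f,u\ra$ has critical set $\nu^{-1}(u)\cup\nu^{-1}(-u)$. Its critical values are recorded by the \emph{dual map}
\[
D\colon M\to\Sp^n\times\R,\qquad D(p):=\big(\nu(p),\la f(p),\nu(p)\ra\big).
\]
We write $|X|$ for the measure of a set $X$. The next result takes the place of the Chern--Lashof theorem. Its proof is in the spirit of Kuiper's work on tight maps \cite{Ku}.

\begin{proposition}\label{prop:null}
If all shadows are acyclic and $|D(M)|=0$, then $f$ is a convex embedding.
\end{proposition}

\begin{proof}
By Fubini's theorem, for almost every $u$ both sets $h_u(\nu^{-1}(\pm u))$ have measure zero. Call such $u$ \emph{good}. For good $u$ these two sets are points, by Corollary \ref{cor:fibers}. So the only critical values of $h_u$ are its extrema, and its maximum set is a fiber of $\nu$.

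Let $u$ be good and $\min h_u<t<\max h_u$. Then $\{h_u>t\}$ contains an acyclic neighborhood $V$ of the maximum set. Choose $t'\in(t,\max h_u)$ with $\{h_u\geq t'\}\subset V$. A partition of unity gives a smooth vector field $\zeta$ with $dh_u(\zeta)\geq0$ everywhere and $dh_u(\zeta)\geq1$ on $\{t\leq h_u\leq t'\}$. Its flow deforms $\{h_u>t\}$, within itself, into $V$. Hence $\{h_u>t\}$ is acyclic.

The convex hull $\mathcal K$ of $f(M)$ has interior points, since $M$ cannot be immersed in a hyperplane. Place the origin at any one of them. Given $u\in\Sp^n$, choose good directions $u_k$ with $|h_{u_k}-h_u|<1/k$. For large $k$ the sets $\{h_{u_k}>1/k\}$ are acyclic, lie in $\{h_u>0\}$, and contain any given compact subset of it. So $\{h_u>0\}$ is acyclic, and Lemma \ref{lem:helly} applies to $\phi=f$.

Let $v_0,\dots,v_{n+1}$ be the vertices of a regular simplex inscribed in $\Sp^n$. The sets $\{h_{v_i}>0\}$ have union $M-f^{-1}(0)$ and empty intersection, while every nonempty proper subfamily has acyclic intersection. By the homological nerve theorem, $H_n(M-f^{-1}(0))\cong H_n(\Sp^n)\neq0$. This is impossible for a proper open subset of $M$, so $f^{-1}(0)=\emptyset$.

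Since the interior point was arbitrary, $f(M)\subset\partial\mathcal K$. By invariance of domain and compactness, $f\colon M\to\partial\mathcal K$ is a covering map. It is a homeomorphism because $\partial\mathcal K$ is simply connected.
\end{proof}

After a rigid motion, $f$ is locally a graph $y\mapsto(y,g(y))$. Identify the affine function $y\mapsto\la\xi,y\ra+t$ with $(\xi,t)\in\R^{n+1}$. Then the tangent planes of the graph are given by
\[
D_g(y):=\big(\nabla g(y),\,g(y)-\la\nabla g(y),y\ra\big).
\]
We have $D=\pm J\circ D_g$, where $J(\xi,t):=((-\xi,1),t)/\sqrt{1+|\xi|^2}$ is a diffeomorphism onto an open subset of $\Sp^n\times\R$. Let $[\,\cdot\,]_\alpha$ denote the H\"older seminorm.

\begin{lemma}\label{lem:plate}
If $[\nabla g]_\alpha\leq\Lambda$ on a closed ball $B\subset\R^n$ of radius $r$, then $|D_g(B)|\leq C_n\Lambda^{n+1}r^{1+(n+1)\alpha}$.
\end{lemma}

\begin{proof}
Let $z$ be the center of $B$. Every $(\xi,t)\in D_g(B)$ satisfies
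\[
|\xi-\nabla g(z)|\leq\Lambda r^\alpha,\qquad |t+\la\xi,z\ra-g(z)|\leq\Lambda r^{1+\alpha}.\qedhere
\]
\end{proof}

At the critical exponent this estimate has the following consequence.

\begin{lemma}\label{lem:components}
Let $n=2$, let $f$ be $C^{1,1/3}$, and suppose that $\nu$ has connected fibers. Then the number of components of $\{h_u>t\}$ is bounded by a locally integrable function of $(u,t)\in\Sp^2\times\R$.
\end{lemma}

\begin{proof}
Using finitely many graph charts, cover $M$ by $O(k^2)$ closed coordinate disks of radius $1/k$. Let $N_k(u,t)$ count those disks whose image under $D$ contains $(u,t)$. By Lemma \ref{lem:plate}, the integrals $\int N_k$ are bounded. So $N:=\liminf N_k$ is integrable by Fatou's lemma, and $\#D^{-1}(u,t)\leq N(u,t)$.

Each component $U$ of $\{h_u>t\}$ contains a local maximum of $h_u$, and so meets one of the fibers $\nu^{-1}(\pm u)$. Apart from at most two components, $U$ does not contain all of that fiber. The function equal to $h_u$ on $U$ and to $t$ elsewhere is continuous, and the fiber is connected. Hence every nonexceptional $U$ contains a critical point at each level $s>t$ sufficiently close to $t$. The number of components is therefore at most
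\[
2+\liminf_{k\to\infty}\big(N(u,t+1/k)+N(-u,-t-1/k)\big),
\]
and Fatou's lemma applies again.
\end{proof}

\section{Entire graphs without caps}

In this section $g$ is a $C^{1,1/3}$ function of $y=(y_1,y_2)$, and limits are taken in $C^1_{\rm loc}$. The rescalings
\[
g_{z,r}(y):=r^{-4/3}\big(g(z+ry)-g(z)-r\la\nabla g(z),y\ra\big)
\]
preserve $[\nabla g]_{1/3}$. So along any sequence $r\to0$ they subconverge to a function on $\R^2$, called a \emph{blow-up} of $g$ at $z$. For every closed disk $B$,
\begin{equation}\label{eq:scale}
|D_{g_{z,r}}(B)|=r^{-2}|D_g(z+rB)|,\qquad |D_{\lim g_k}(B)|\geq\limsup|D_{g_k}(B)|.
\end{equation}
The identity is an affine change of variables. The inequality holds because each neighborhood of the compact set $D_{\lim g_k}(B)$ eventually contains $D_{g_k}(B)$.

\begin{definition}
A bounded open set $U$ is a \emph{cap} of $g$, of height $\eta>0$, if for some affine function $\lambda$ and some choice of sign, $\pm(g-\lambda)$ is nonpositive on $\partial U$ and exceeds $\eta$ at a point of $U$.
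\end{definition}

A cap of a given height persists under uniformly small perturbations of $g$. If $g\colon\R^2\to\R$ has no caps, then all components of $\{g>\lambda\}$ and $\{g<\lambda\}$ are unbounded. Such components are the classical tool for studying entire saddle graphs, cf.\ \cite{Ho}.

\begin{proposition}\label{prop:cap}
Suppose that $g\colon\R^2\to\R$ satisfies $[\nabla g]_{1/3}\leq\Lambda$, and $|D_g(B)|\geq\theta|B|$ for all closed disks $B$, where $\theta>0$. Then $g$ has a cap.
\end{proposition}

Fix $\Lambda$ and $\theta$, and let $\CC$ be the class of counterexamples. It is invariant under isometries of the plane, change of sign, and addition of affine functions. By \eqref{eq:scale}, it is also closed under rescalings and limits. No member of $\CC$ has $\partial_1g=0$ on a disk, since $D_g$ would map that disk into a plane. A limit of horizontal translates of $g$ will be called a \emph{translation limit}.

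\begin{lemma}\label{lem:hull}
If $g\in\CC$ and $g\leq g(z)$ on a closed disk $B$ centered at $z$, then $z$ lies in the convex hull of $Z:=\{y\in\partial B:g(y)=g(z)\}$.
\end{lemma}

\begin{proof}
Otherwise some affine function $\lambda$ is positive at $z$ and negative on $Z$. For small $\ep>0$, the function $g-g(z)+\ep\lambda$ is then negative on $\partial B$ and positive at $z$. So $g$ has a cap.
\end{proof}

\begin{lemma}\label{lem:line}
Let $g\in\CC$, with $g$ and $\nabla g$ bounded on each horizontal strip. If a component $O$ of $\{g>0\}$ lies in a strip $a<y_2<b$, then some translation limit of $g$ is constant on a line $y_2=s$ with $a<s<b$.
\end{lemma}

\begin{proof}
Let $\sigma:=\sup_Og$. By the gradient bound there is $\rho>0$ such that $\overline B(y,\rho)\subset O$ whenever $y\in O$ and $g(y)>\sigma/2$. Let $s$ be the largest number for which there are points $(a_k,s_k)\in O$ with $s_k\to s$ and $g(a_k,s_k)\to\sigma$. Then $a<s<b$. After passing to a subsequence, $g(y_1+a_k,y_2)$ converges to some $\tilde g\in\CC$.

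Call $y$ \emph{maximal} if $\tilde g(y)=\sigma$ and $y+(a_k,0)\in O$ for all large $k$. The point $(0,s)$ is maximal, and all maximal points have $y_2\leq s$. If $y$ is maximal, then $\tilde g\leq\sigma$ on $\overline B(y,\rho)$, and every point of equality in this disk is maximal. If moreover $y_2=s$, then Lemma \ref{lem:hull} forces both points $y\pm(\rho',0)$ to be maximal, for every $\rho'\leq\rho$. Hence the whole line $y_2=s$ consists of maximal points.
\end{proof}

\begin{lemma}\label{lem:two}
No member of $\CC$ is constant along each of two distinct parallel lines.
\end{lemma}

\begin{proof}
Otherwise there are members which vanish on the lines $y_2=0$ and $y_2=1$. For these, $\partial_1g$ and $\partial_2g$ each vanish somewhere on every vertical segment joining the lines. So they are uniformly bounded in $C^1$ on each horizontal strip, and they form a compact family. Let $\omega_g(s)$ be the oscillation of $g$ on the line $y_2=s$. It is continuous in $s$ and lower semicontinuous in $g$. Thus some $g$ in the family minimizes $\int_0^1\omega_g$.

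Since $\partial_1g$ does not vanish on a disk, the set $\{s\in(0,1):\omega_g(s)>0\}$ has a component $(a,b)$. Let $\lambda(y_2)$ be the affine function which agrees with $g$ on the lines $y_2=a$ and $y_2=b$. Lemma \ref{lem:line} applies to one of the functions $\pm(g-\lambda)$. It gives a translation limit $\tilde g$ of $g$ with $\omega_{\tilde g}(s)=0$ for some $s\in(a,b)$. As $\omega_{\tilde g}\leq\omega_g$ everywhere, this contradicts minimality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cap}]
Suppose that $g\in\CC$. The function $g-|y|^2$ attains its maximum. Blowing up at a maximum point, we may assume that $g\leq0$ and that $g$ has a zero. Take an open disk in $\{g<0\}$ with a zero on its boundary. Move that zero to the origin, with the disk tangent to the $y_1$-axis from above.

For small $r$, the zeros on the circle $|y|=r$ satisfy $y_2\leq Cr^2$, and their convex hull contains the origin by Lemma \ref{lem:hull}. So there are zeros within $o(r)$ of both points $(\pm r,0)$. After a second blow-up we may therefore assume that
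\[
g\leq0,\qquad g(y_1,0)=0.
\]
Then $|\nabla g|\leq\Lambda|y_2|^{1/3}$. On the upper half-plane put $q:=-g/y_2$, so that
\begin{equation}\label{eq:q}
0\leq q\leq\Lambda y_2^{1/3},\qquad|\nabla q|\leq2\Lambda y_2^{-2/3}.
\end{equation}

There is $c>0$ such that $q>3c$ somewhere in each square $(a,a+1)\times(0,1)$. Otherwise a translation limit would vanish on a square. The components of $\{g<-3cy_2\}$ are unbounded and miss the axis. So from each such point we can travel arbitrarily far within $\{q>3c\}$.

Next let $\tilde g$ be any translation limit of $g$. The set $\{\tilde g+cy_2>0\}$ lies in the upper half-plane, and contains a strip $0<y_2\leq\eta$ with $\eta$ independent of $\tilde g$. By Lemmas \ref{lem:line} and \ref{lem:two}, the component containing this strip reaches height $3$. A path in it from height $\eta$ to height $3$ also serves for all translation limits close to $\tilde g$. By compactness, there is $T$ such that every rectangle $[a,a+T]\times[0,3]$ contains a path from bottom to top along which $q<c$. Here we set $q=0$ on the axis.

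The top end of such a path lies in $\{g>-2c(y_2-1)\}$. This set has unbounded components and is contained in $\{y_2>1,\ q<2c\}$. So the path can be continued arbitrarily far within $\{y_2>1,\ q<2c\}$.

Starting at the origin, place $m$ of these rectangles and $m$ of the squares alternately along the axis. From the $i$th rectangle we get a path $\Gamma_i$ as just described. From the $i$th square we get a path $\Gamma_i'$, which rises vertically from the axis to a point of the square where $q>3c$, and then stays in $\{q>3c\}$. Stop all paths when they first meet the semicircle $|y|=R:=m(T+1)+4$.

No $\Gamma_i$ meets any $\Gamma_j'$. By the Jordan curve theorem, their endpoints alternate on the semicircle as their initial points do on the axis. So the variation of $q$ along the semicircle is at least $mc$. By \eqref{eq:q} it is at most
\[
2\Lambda R^{1/3}\int_0^\pi(\sin t)^{-2/3}\,dt=O(m^{1/3}),
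\]
which is a contradiction for large $m$.
\end{proof}

\section{Homeomorphisms which are nearly gradients}

Here we prepare the inductive step for Theorem \ref{thm:2}. Let $\Omega\subset\R^2$ be the open unit disk, and $d(y):=\max\{0,1-|y|\}$. To keep our perturbations inside $\Omega$ we need a wave whose amplitude can tend to zero while its slope remains $\pm1$.

\begin{lemma}\label{lem:wave}
There is a function $W\colon\R\times[0,\infty)\to\R$ with these properties.
\begin{enumerate}
\item[(i)] $|W(x,b)|\leq b$, and $W$ is $1$-Lipschitz in $x$ and $2$-Lipschitz in $b$.
\item[(ii)] For $b>0$, $W(\cdot,b)$ has a period at most $12b$ and attains both values $\pm b$.
\item[(iii)] If $I$, $B$ are compact intervals with $100|B|\leq|I|\leq\min B$, then there is an interval $I'\subset I$, with $|I'|\geq|I|/8$, such that one of the functions $W(x,b)\pm x$ depends only on $b$ in $I'\times B$.
\end{enumerate}
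\end{lemma}

\begin{proof}
Let $T$ be the $4$-periodic function equal to $x$ on $[-1,1]$ and to $2-x$ on $[1,3]$. For $b>0$ choose an integer power $a$ of $3$ with $a/3\leq b\leq a$, and set
\[
W(x,b):=b\,T\big(aT(x/a)/b\big),\qquad W(x,0):=0.
\]
This is unambiguous, since $T(3T(x))=T(3x)$. For $|s|\leq3b$, the number $bT(s/b)$ equals $s$ or $\pm2b-s$. This gives (i), and (ii) holds with period $4a$.

Further, $W(\cdot,b)$ is piecewise linear with slopes $\pm1$, and its corners are congruent to $a$ or $\pm b$ modulo $2a$. In (iii) at most two values of $a$ occur, and both are at least $|I|$. So for $b\in B$ all corners in $I$ lie in at most six fixed intervals of length at most $|B|$. Their complement in $I$ contains the required $I'$, and the slope there is independent of $b$ by continuity.
\end{proof}

A \emph{horizontal arc of width $s$} is the graph of a $1$-Lipschitz function over an interval of length $s$ in the first coordinate axis. \emph{Vertical arcs} are defined by interchanging the coordinates.

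\begin{definition}
Let $0<\ep<1$ and $L,K,Q\geq1$. A pair $(g,\Phi)$ has \emph{type} $(\ep,L,K,Q)$ if the following hold.
\begin{enumerate}
\item[(A1)] $\Phi=(\Phi_1,\Phi_2)$ is a homeomorphism of $\R^2$ with $|\Phi(y)-y|\leq d(y)/2$, and $g\colon\R^2\to\R$ is locally Lipschitz and equals $|y|^2/2$ outside $\Omega$.
\item[(A2)] $\partial_1g=\Phi_1$ and $|\partial_2g-\Phi_2|\leq\ep d$ almost everywhere.
\item[(A3)] For each $y\in\Omega$ there is $\ell\in[L/K,L]$ such that $\Phi$ is $\ell$-Lipschitz on the disk $B(y,\ep d(y)/L)$, and $\Phi_1$ has oscillation at least $\ell s/Q$ on each horizontal arc of width $s$ in that disk.
\end{enumerate}
The \emph{transpose} of $(g,\Phi)$ is $(g\circ\iota,\iota\circ\Phi\circ\iota)$, where $\iota(y_1,y_2):=(y_2,y_1)$.
\end{definition}

The next proposition divides the error $\ep$ by about $\mu$, at the price of multiplying $L$ by about $\mu^2$. This is the source of the exponent $1/3$.

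\begin{proposition}\label{prop:step}
There are absolute constants $C_0,C_*$ with the following property. Let $(g,\Phi)$ have type $(\ep,L,K,Q)$, with $|\Phi(y)-y|\leq d(y)/4$. Suppose that
\[
P\geq C_*KQ,\qquad\mu\geq P^{C_*},\qquad A:=P\ep\leq1/100.
\]
Then there is a pair $(g',\Phi')$ such that
\begin{enumerate}
\item[(i)] its transpose has type
\[
(\ep',L',K',Q'):=\big(P^{C_0}\ep/\mu,\ C_0Q\mu^2L,\ C_0Q^2K,\ C_0Q\big);
\]
\item[(ii)] $|\Phi'-\Phi|\leq3Ad$;
\item[(iii)] $\Phi_2'(0,s)-\Phi_2'(0,t)\geq A/3$ for some $s<t$.
\end{enumerate}
\end{proposition}

\begin{proof}
The letters $C,C_1,C_2$ denote absolute constants, independent of $C_0$ and $C_*$, and $C$ may change from line to line. We choose $C_0$ after these, and $C_*$ last. Thus any quantity $P^{C+C_0}/\sqrt\mu$ may be assumed as small as we like. Points will often be written $(x,z)$.

\medskip\noindent\emph{Step 1: Two shears.}
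Put $\delta:=A/\mu$, $r:=P\delta/L$, $\tau:=r/\mu$, and define
\[
\Psi(y):=y+\big(\mu W(y_2,\tau d(y)),\,0\big),\qquad
\Theta(y):=y+\big(0,\,\mu W(y_1,\delta d(y))\big).
\]
Since $2r<1$ and $2A<1$, the map $\Psi$ is increasing on horizontal lines and $\Theta$ is increasing on vertical lines. So both are homeomorphisms, equal to the identity outside $\Omega$. Both are $2\mu$-Lipschitz, and $\Psi$ is $2$-Lipschitz in $x$. On $\Omega$ set
\[
\Xi:=\Phi\circ\Psi,\quad b:=\delta\,d\circ\Xi,\quad E:=W(\Xi_1,b)/b,\quad F:=\Xi_2+\mu bE.
\]
Then $|E|\leq1$ and $\Theta\circ\Phi\circ\Psi=(\Xi_1,F)$.

All estimates will be made near an arbitrary point $o=(x_0,z_0)\in\Omega$. Let $\ell$ be given by (A3) at $o$, and put
\[
d_0:=d(o),\qquad b_0:=\delta d(\Phi(o))\in[\delta d_0/2,\,3\delta d_0/2],
\]
\[
R:=\{|x-x_0|\leq rd_0,\ |z-z_0|\leq10\tau d_0\}.
\]
Both $R$ and $\Psi(R)$ lie in $B(o,3rd_0)$. This is contained in the disk of (A3), because $r=(P^2/\mu)\,\ep/L$. Hence on $R$ we have $|\Xi-\Phi(o)|\leq3P\delta d_0$, the ratios $d/d_0$ and $b/b_0$ lie in $[0.99,1.01]$, and
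\begin{equation}\label{eq:F}
|F-\Phi_2(o)-\mu b_0E|\leq CPAd_0/\mu.
\end{equation}

Let $\Gamma=\{(x(t),t):t\in I\}\subset R$, where $x(\cdot)$ is $P$-Lipschitz and $|I|\leq\tau d_0/2$. We claim that the interval $\Xi_1(\Gamma)$ satisfies
\begin{equation}\label{eq:stretch}
|\Xi_1(\Gamma)|\geq\frac{\mu\ell|I|}{16Q}.
\end{equation}
Indeed, $\tau d(x(t),t)$ is $2P\tau$-Lipschitz and at least $|I|$, so Lemma \ref{lem:wave}(iii) applies. On the resulting interval $I'$, the function $\Psi_1(x(t),t)$ differs from $\pm\mu t$ by a function with Lipschitz constant at most $P+4Pr\leq\mu/2$. So $\Psi(\Gamma)$ contains a horizontal arc of width $\mu|I|/16$, and (A3) gives \eqref{eq:stretch}.

Now let $\Gamma$ be the vertical segment of length $\tau d_0/2$ centered at $o$. Then
\[
|\Xi_1(\Gamma)|\geq\frac{\ell rd_0}{32Q}\geq\frac{P\delta d_0}{32KQ}\geq12b_0.
\]
By Lemma \ref{lem:wave}(i) and (ii), each of the inequalities $\pm W(\cdot,b_0)\geq3b_0/4$ holds on at least $1/48$ of this interval. At the corresponding points of $\Gamma$ we have $\pm E\geq1/2$. Since $\Xi_1$ is $2\mu\ell$-Lipschitz, we get, for both signs,
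\begin{equation}\label{eq:fraction}
\big|\{z:|z-z_0|\leq\tau d_0/4,\ \pm E(x_0,z)\geq1/2\}\big|\geq\frac{\tau d_0}{CQ}.
\end{equation}

\medskip\noindent\emph{Step 2: Writing $\partial_2g$ as a mean of $F$.}
By (A1)--(A3), $\Phi$ is $L$-Lipschitz on $\R^2$, and $g(x,z)=g(-1,z)+\int_{-1}^x\Phi_1(s,z)\,ds$. Put
\[
v(x,z):=z+\int_{-1}^x\partial_2\Phi_1(s,z)\,ds,
\]
using a Borel representative of $\partial_2\Phi_1$ bounded by $L$. Then $v$ is $L$-Lipschitz in $x$, and for every $x$ the function $g(x,\cdot)$ is a primitive of $v(x,\cdot)$. After replacing $v$ by $\Phi_2$ on a null set of horizontal lines, we also have $|v-\Phi_2|\leq\ep d$ everywhere.

For $(x,c)\in\Omega$ consider the probability density in $z$ given by
\[
\beta(x,c,z):=\frac1{\tau d(x,c)}\max\Big\{0,\,1-\frac{|z-c|}{\tau d(x,c)}\Big\}.
\]
Let $E^\pm:=\max\{0,\pm E(x,z)\}$. By \eqref{eq:fraction}, with $o=(x,c)$, there is $C_2$ such that $\int\beta\,(E^\pm)^2dz\geq2/(C_2Q)$. Define
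\[
\kappa^\pm:=\frac{\beta\,(1+C_2QE^\pm)}{\int\beta\,(1+C_2QE^\pm)\,dz},\qquad m^\pm(x,c):=\int\kappa^\pm F\,dz.
\]
Then $\pm\int\kappa^\pm E\,dz\geq1/(1+C_2Q)$. Since $\mu b_0\geq Ad_0/2$ and $A\geq C_*Q\ep$, estimate \eqref{eq:F} yields
\begin{equation}\label{eq:gap}
\pm(m^\pm-\Phi_2)\geq2\ep d\quad\text{on }\Omega.
\end{equation}
So $\vartheta:=(v-m^-)/(m^+-m^-)$, a function of $(x,c)$, takes values in $[0,1]$. The density $\kappa:=\vartheta\kappa^++(1-\vartheta)\kappa^-$ satisfies
\begin{equation}\label{eq:kappa}
\int\kappa\,dz=1,\qquad\int\kappa F\,dz=v(x,c),\qquad\frac{\beta}{CQ}\leq\kappa\leq CQ\beta.
\end{equation}

To estimate its derivatives, fix $o$ again and put $c_0:=z_0-4\tau d_0$, $c_1:=z_0+4\tau d_0$. Consider functions of $(x,z)\in R$ which may also depend measurably on $c\in[c_0,c_1]$. Call such a function \emph{moderate} if, uniformly in $c$, it is bounded by $P^C$ and is $P^C$-Lipschitz in the rescaled variables $x/(rd_0)$ and $z/(\tau d_0)$. Since $Lr=\mu L\tau=P\delta$, the Lipschitz bounds above show that
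\[
\tau d_0\beta,\qquad E^\pm,\qquad\frac{F-F(o)}{Ad_0},\qquad\frac{v(x,c)-F(o)}{Ad_0}
\]
are moderate. This property is preserved by sums and products, by integration in $z/(\tau d_0)$ or $c/(\tau d_0)$, and by division by a moderate function which is at least $P^{-C}$. Hence $\tau d_0\kappa^\pm$ and $(m^\pm-F(o))/(Ad_0)$ are moderate. By \eqref{eq:gap} so is $\vartheta$, and therefore so is $\tau d_0\kappa$.

\medskip\noindent\emph{Step 3: The new pair.}
For $(x,z)\in\Omega$ let $e:=\sqrt{1-x^2}$, and define
\[
\rho(x,z):=\int_{-e}^e\kappa(x,c,z)\,dc,\qquad Y(x,z):=-e+\int_{-e}^z\rho(x,t)\,dt,
\]
\[
G(x,z):=g(x,-e)+\int_{-e}^z\rho(x,t)F(x,t)\,dt.
\]
Since $1/2\leq\int\beta\,dc\leq2$, there is $C_1\geq6$ with
\begin{equation}\label{eq:rho}
1/(C_1Q)\leq\rho\leq C_1Q.
\end{equation}
Let $R_0:=R\cap\{|z-z_0|\leq\tau d_0\}$. For $(x,z)\in R_0$, the support of $\kappa(x,c,\cdot)$ lies below $z$ if $c\leq c_0$, and above $z$ if $c\geq c_1$. So Fubini's theorem and \eqref{eq:kappa} give
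\[
Y=c_0+\int_{c_0}^{c_1}\!\!\int_{-\infty}^z\kappa\,dt\,dc,\qquad
G=g(x,c_0)+\int_{c_0}^{c_1}\!\!\int_{-\infty}^z\kappa F\,dt\,dc.
\]
Consequently the following functions are moderate on $R_0$:
\begin{equation}\label{eq:moderate}
\rho,\qquad\frac{Y-c_0}{\tau d_0},\qquad\frac{G-g(x,c_0)-F(o)(Y-c_0)}{A\tau d_0^2}.
\end{equation}
The same formulas show that $|Y(o)-z_0|\leq4\tau d_0$ and $|G(o)-g(o)|\leq C\tau d_0$. Thus $H(x,z):=(x,Y(x,z))$ extends by the identity to a homeomorphism of $\R^2$, locally bi-Lipschitz in $\Omega$, and $G$ extends continuously by $g$. We set
\[
g':=G\circ H^{-1},\qquad\Phi':=\Theta\circ\Phi\circ\Psi\circ H^{-1}.
\]

In $\Omega$ we have $\partial_2g'=F\circ H^{-1}=\Phi_2'$. For almost every $o$ the chain rule gives
\[
\partial_1g'(H(o))=\partial_xG(o)-F(o)\,\partial_xY(o).
\]
By \eqref{eq:moderate}, this differs from $\partial_1g(x_0,c_0)=\Phi_1(x_0,c_0)$ by at most $P^CAd_0\tau/r$. In turn, $\Phi_1(x_0,c_0)$ differs from $\Phi_1'(H(o))=\Xi_1(o)$ by at most $CP\delta d_0$. Hence
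\[
|\partial_1g'-\Phi_1'|\leq P^C\ep d/\mu\quad\text{almost everywhere}.
\]
For large $C_0$ this is (A2) for the transpose. In particular $\nabla g'$ is bounded in $\Omega$, so $g'$ is locally Lipschitz on $\R^2$. Further,
\[
|\Phi'-\Phi|(H(o))\leq\mu b(o)+L|\Psi(o)-H(o)|\leq2Ad_0\leq3Ad(H(o)).
\]
This proves (ii), and (A1) follows.

For (iii), apply \eqref{eq:fraction} at $(0,0)$ and at $(0,\tau)$. This gives a point of the vertical axis where $E\geq1/2$, and a higher one where $E\leq-1/2$. Both lie in the rectangle $R$ about the origin. By \eqref{eq:F}, $F$ drops by at least $A/3$ between them, and $H$ preserves their order.

\medskip\noindent\emph{Step 4: Condition \emph{(A3)} for the transpose.}
Let $B'$ be the disk of radius $\ep'd(H(o))/L'$ about $H(o)$. Its radius is at most $P^{C_0}\tau d_0/\mu$. Let $R_1\subset R_0$ be the square of half-side $\tau d_0/\sqrt\mu$ about $o$, and put $\rho_0:=\rho(o)$. By \eqref{eq:moderate}, on $R_1$ we have
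\[
|\partial_xY|+|\partial_zY-\rho_0|\leq P^C/\sqrt\mu.
\]
Together with \eqref{eq:rho}, this shows that $B'\subset H(R_1)$. It also shows that if two points of $B'$ differ by $\Delta y$, then their preimages under $H$ differ by $(\Delta x,\Delta z)$, where
\begin{equation}\label{eq:Delta}
\Delta x=\Delta y_1,\qquad|\rho_0\Delta z-\Delta y_2|\leq|\Delta y|/4.
\end{equation}
So $\Xi\circ H^{-1}$ is $(3\mu\ell/\rho_0)$-Lipschitz on $B'$. Therefore $\Phi'$ is $\ell'$-Lipschitz there, with
\[
\ell':=C_1\mu^2\ell/\rho_0.
\]
By \eqref{eq:rho}, $\ell'\in[L'/K',L']$ provided that $C_0\geq C_1^2$.

Let $\gamma\subset B'$ be a vertical arc of width $s$. By \eqref{eq:Delta}, $\Gamma:=H^{-1}(\gamma)$ is a graph over a vertical interval of length at least $s/(2\rho_0)$, with Lipschitz constant at most $2\rho_0\leq P$. So by \eqref{eq:stretch} the interval $I_*:=\Xi_1(\Gamma)$ satisfies
\[
|I_*|\geq\frac{\mu\ell s}{32Q\rho_0},\qquad\text{and hence}\qquad\operatorname{diam}\Xi(\Gamma)\leq150Q|I_*|.
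\]
Thus the range of $b$ on $\Gamma$ has length at most $150Q\delta|I_*|\leq|I_*|/100$. Also $\Gamma\subset R_1$ gives $|I_*|\leq CP\delta d_0/\sqrt\mu\leq\min_\Gamma b$. By Lemma \ref{lem:wave}(i) and (iii), $W(\Xi_1,b)$ has oscillation at least $|I_*|/8-|I_*|/50\geq|I_*|/10$ on $\Gamma$. So the oscillation of $F$ on $\Gamma$, which is that of $\Phi_2'$ on $\gamma$, is at least
\[
\frac{\mu|I_*|}{10}-150Q|I_*|\geq\frac{\mu|I_*|}{20}\geq\frac{\ell's}{640C_1Q}.
\]
Taking $C_0\geq640C_1$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:1}

Suppose first that $f$ is a $C^1$ convex embedding, in any dimension, and that $\nu$ points outward. As in \cite{G02}, $f(S_u)$ consists of the upper endpoints of the chords parallel to $u$ which meet the interior of the body. So it is a graph over an open convex set, and is contractible.

Conversely, let $n=2$, let $f$ be $C^{1,1/3}$, and let all shadows be simply connected. They are nonempty. Indeed, $\la\nu,u\ra=\pm1$ at a maximum of $h_u$, while $\int_M\la\nu,u\ra=0$ by Stokes' theorem. Hence each shadow is a noncompact simply connected surface, and so is acyclic. By Proposition \ref{prop:null} it remains to show that $|D(M)|=0$.

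Assume not. Then some graph chart $g$ contains a closed disk $B_0$ with $|D_g(B_0)|>0$.

\begin{lemma}\label{lem:many}
There are an integer $m$ and a set $X\subset B_0$ of positive outer measure such that, for all $z\in X$ and $r<1/m$, the function $g$ has a cap of height $r^{4/3}/m$ inside $B(z,mr)$.
\end{lemma}

\begin{proof}
Send each point of $D_g(B_0)$ to its lexicographically least preimage in $B_0$. This Borel map pushes Lebesgue measure forward to a nonzero measure $\mathfrak m$ on $B_0$. By Lemma \ref{lem:plate},
\[
\mathfrak m(B)\leq|D_g(B)|\leq C|B|
\]
for small disks $B$ meeting $B_0$. So $\mathfrak m$ has a bounded density $\theta$.

Let $z$ be a Lebesgue point of $\theta$ with $\theta(z)>0$. By \eqref{eq:scale}, every blow-up $\tilde g$ at $z$ satisfies $|D_{\tilde g}(B)|\geq\theta(z)|B|$ for all closed disks $B$. So $\tilde g$ has a cap, by Proposition \ref{prop:cap}. It follows that the assertion holds at $z$ for some $m$. Otherwise it would fail for a sequence $r_m<1/m$, and a subsequence of $g_{z,r_m}$ would converge to a blow-up without caps. Since these points $z$ form a set of positive measure, one value of $m$ serves on a set of positive outer measure.
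\end{proof}

Below, $c$ denotes positive constants independent of $r$. For small $r$ there are at least $cr^{-2}$ disjoint disks $B_i$ of radius $mr$ centered in $X$. Each contains a cap as in Lemma \ref{lem:many}, with an affine function $\lambda_i$ and a sign. Consider the affine functions $\lambda$ such that
\[
0<\pm(\lambda-\lambda_i)<r^{4/3}/m\quad\text{on }\overline B_i.
\]
For each of them $\{\pm(g-\lambda)>0\}$ has a component with closure in the cap. They form an open subset of $\R^3$ of measure $c\,(r^{1/3})^2r^{4/3}=cr^2$. They also stay in a fixed bounded set, because $\nabla\lambda_i$ is a value of $\nabla g$ and $\lambda$ agrees with $g$ somewhere in $B_i$.

Applying $\pm J$, we obtain open sets $G_i$, in a fixed bounded part of $\Sp^2\times\R$, with $|G_i|\geq cr^2$. For $(u,t)\in G_i$, the set $\{h_u>t\}$ has a component inside $B_i$. Let $\chi_r$ be the sum of the indicator functions of the sets $G_i$. Then
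\[
\int\chi_r\geq c>0.
\]
On the other hand, $\chi_r(u,t)$ is at most the number of components of $\{h_u>t\}$ which fit in a coordinate disk of radius $mr$. By Corollary \ref{cor:fibers} and Lemma \ref{lem:components}, the functions $\chi_r$ have a common integrable majorant. For almost every $(u,t)$ there are only finitely many components, each of them open, so $\chi_r(u,t)=0$ for small $r$. Dominated convergence gives $\int\chi_r\to0$, a contradiction.\qed

\section{Proof of Theorem \ref{thm:2}}

We first produce the nonconvex part of the surface as a graph.

\begin{proposition}\label{prop:g}
There is a nonconvex function $g\colon\R^2\to\R$, equal to $|y|^2/2$ outside $\Omega$ and locally of class $C^{1,\alpha}$ for all $\alpha<1/3$, whose gradient is a uniform limit of homeomorphisms $\Phi^k$ of $\R^2$ with $|\Phi^k(y)-y|\leq d(y)/4$.
\end{proposition}

\begin{proof}
For $k\geq k_0$, with $k_0$ large, put $P_k:=\exp(k^3)$ and $\mu_k:=\exp(k^4)$. Start at $k=k_0$ with the pair $(|y|^2/2,\mathrm{id})$. It has type $(\ep_{k_0},1,1,1)$, where $\ep_{k_0}:=1/(100P_{k_0})$. Apply Proposition \ref{prop:step} repeatedly, with $P=P_k$ and $\mu=\mu_k$, interchanging the roles of the coordinates each time. This gives pairs $(g^k,\Phi^k)$ with parameters $\ep_k,L_k,K_k,Q_k$ and $A_k=P_k\ep_k$.

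The hypotheses hold at every step if $k_0$ is large. Indeed $Q_k\leq C_0^k$ and $K_k\leq C_0^{k^2}$, so $P_k\geq C_*K_kQ_k$. Also $\mu_k=P_k^k$, and
\[
A_{k+1}/A_k=P_{k+1}P_k^{C_0-1}/\mu_k\leq1/100.
\]
Thus $\sum3A_k<1/4$, which keeps $|\Phi^k(y)-y|\leq d(y)/4$.

The recursions give
\[
\log A_k=-(1+o(1))\,k^5/5,\qquad\log L_{k+1}=(2+o(1))\,k^5/5.
\]
Interpolating between the uniform and Lipschitz bounds, we obtain
\[
[\Phi^{k+1}-\Phi^k]_\alpha\leq(6A_k)^{1-\alpha}(2L_{k+1})^\alpha=\exp\big(-(1-3\alpha+o(1))\,k^5/5\big).
\]
This is summable for every $\alpha<1/3$. So $\Phi^k$ converges uniformly to a map $\Phi^\infty$ which is locally $C^\alpha$ for all these $\alpha$. Since $|\nabla g^k-\Phi^k|\leq\ep_k\to0$ almost everywhere, $g^k$ converges uniformly to a function $g$ with $\nabla g=\Phi^\infty$.

Finally, $|\Phi^\infty-\Phi^{k_0+1}|\leq A_{k_0}/30$. So by Proposition \ref{prop:step}(iii), applied at the first step, $\partial_2g(0,s)>\partial_2g(0,t)$ for some $s<t$. Hence $g$ is not convex.
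\end{proof}

Take a smooth closed surface of revolution with positive curvature which contains the graph of $|y|^2/2$ over $|y|\leq2$, and is symmetric about a horizontal plane above this graph. Replace the graph by that of $g$, and modify its mirror image in the same way. Since $|g-|y|^2/2|\leq1/4$, the result is an embedded sphere $\Sigma$. It is nonconvex, and of class $C^{1,\alpha}$ for all $\alpha<1/3$.

On the graph, the Gauss map of $\Sigma$ is $(\nabla g,-1)/\sqrt{1+|\nabla g|^2}$. Each $\Phi^k$ is a homeomorphism fixing the complement of $\Omega$. So substituting $\Phi^k$ for $\nabla g$, and likewise on the mirror image, gives homeomorphisms $\nu^k\colon\Sigma\to\Sp^2$ which converge uniformly to $\nu$.

For $n\geq3$, move the plane of symmetry to $x_3=0$ and pass to
\[
\{(x_1,x_2,w)\in\R^2\times\R^{n-1}:(x_1,x_2,|w|)\in\Sigma\}.
\]
By symmetry this is smooth near $w=0$, so it is a nonconvex embedded $n$-sphere of the same regularity. Its Gauss map is $(\nu_1,\nu_2,\nu_3w/|w|)$. The same formula applied to $\nu^k$ again gives homeomorphisms converging to the Gauss map.

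In either case, if $|\nu^k-\nu|<\eta<1$, then
\[
\{\la\nu,u\ra>2\eta\}\subset\{\la\nu^k,u\ra>\eta\}\subset S_u,
\]
and the middle set is an open $n$-cell. So every compact subset of $S_u$ lies in a cell within $S_u$. Hence $S_u$ is connected and all its homotopy groups vanish. Being a manifold, it is contractible.\qed

\section{Proofs of Theorems \ref{thm:3} and \ref{thm:4}}

For Theorem \ref{thm:3} we use enlarged shadows, following \cite[\S2.2]{G26}. As in Section \ref{sec:1}, all shadows are nonempty, so $S_v$ meets $S_{v'}$ whenever $v'$ is close enough to $v$. Hence
\[
T_\eta:=\bigcup\{S_v:|v+u|<\eta\}
\]
is connected. Moreover $M-S_u\subset T_\eta\subset\{\la\nu,u\ra<\eta\}$. So $M-S_u$ is the intersection of the nested continua $\overline T_\eta$, and is connected. A domain in $\Sp^2$ with connected complement is simply connected, and Theorem \ref{thm:1} applies.\qed

\medskip
For Theorem \ref{thm:4}, the shadows of a convex embedding are contractible by Section \ref{sec:1}. Conversely, cover $M$ by $O(r^{-n})$ coordinate balls of radius $r$. Lemma \ref{lem:plate} gives
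\[
|D(M)|\leq Cr^{(n+1)\alpha-(n-1)},
\]
which tends to zero with $r$. So Proposition \ref{prop:null} applies.\qed

\begin{note}
In \cite[\S2.2]{G26} it is shown that if all shadows are $k$-connected, and either $n\leq2k+1$, or $n=2k+2$ and $H_{k+1}(M;\mathbb Z)=0$, then all shadows are contractible. That argument does not differentiate $\nu$. So by Theorem \ref{thm:4}, the whole of \cite[Thm.~1.1]{G26} holds in $C^{1,\alpha}$ for $\alpha>(n-1)/(n+1)$.
\end{note}

\begin{question}
For $n\geq3$, is $(n-1)/(n+1)$ the optimal threshold in Theorem \ref{thm:4}?
\end{question}

\end{document}
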